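\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Attr}{\mathrm{Attr}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\High}{\mathrm{High}}
\newcommand{\Play}{\textsc{Play}}
\newcommand{\Descend}{\textsc{Descend}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Alternating $\omega$BS-automata versus parity games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the topological complexity of alternating $\omega$BS-automata on infinite words, which was known to lie between the finite Borel levels and the second projective level. Each of their languages reduces continuously to a regular language of infinite trees, and conversely. The correspondence holds level by level: for $n\geq 2$, hardness for parity games with $n$ ranks takes exactly $n$ counters tested for tending to infinity. With one such counter, or with no negated test of this kind, all languages are Borel of finite rank.
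\end{abstract}

\section{Introduction}

A finite automaton can check that every request is answered, but it cannot check that the waiting times are bounded, or that they tend to infinity. Such properties are expressible in the logic MSO+U of Boja\'nczyk \cite{boj}. Boja\'nczyk and Colcombet \cite{bc} captured a part of this logic by $\omega$BS-automata, which carry counters and accept according to their asymptotic behaviour. Nondeterministic $\omega$BS-automata are not closed under complement. The usual remedy is alternation, and one would like to know how much power it adds.

Topology has been an effective way to compare these formalisms. Hummel, Skrzypczak and Toru\'nczyk \cite{hst} located nondeterministic $\omega$BS-automata at the Borel level $\Sigma^0_4$, and showed that the alternating ones reach arbitrarily high finite levels. Hummel and Skrzypczak \cite{hs} then proved that MSO+U reaches every level of the projective hierarchy. This separated the logic from alternating automata, whose languages are in $\Sigma^1_2$. It also led to the first undecidability result for MSO+U \cite{bgms}, later strengthened in \cite{bpt}. For alternating $\omega$BS-automata themselves, \cite{hst,hs} leave a gap stretching from the finite Borel levels to the second projective level. As far as we know, it has remained open even whether they recognize a non-Borel language.

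Here we close the gap. The right scale turns out to be the game languages, the hardest regular languages of infinite trees. Call a counter an S-counter if the acceptance condition asks whether it tends to infinity. We show that for $n\geq 2$, parity games with $n$ ranks reduce to an automaton with $n$ S-counters, and to no automaton with fewer. Conversely, every automaton with $n$ S-counters reduces to parity games with $n+1$ ranks. So the number of S-counters induces a strict hierarchy. If there is only one S-counter, or if the tests for tending to infinity are never negated, the language is Borel of finite rank.

Most of the work goes into the upper bound. Tending to infinity is a $\Pi^0_3$-complete condition, a whole Borel level above the conditions of parity games. We recover this level from the fact that an automaton reading a word plays on an arena of bounded width, once its counters are truncated.

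\section{Automata with Counters}

An {\em alternating $\omega$BS-automaton}, from now on just an {\em automaton}, is a tuple $A=\langle\Sigma,Q_\exists,Q_\forall,q_0,C,\delta,\varphi\rangle$. Here $\Sigma$ is a finite alphabet, the finite set of states $Q$ is split into Eve's states $Q_\exists$ and Adam's states $Q_\forall$, and $q_0$ is the initial state. Further, $C$ is a finite nonempty set of counters, and
\[\delta\subseteq Q\times\Sigma\times\{\mathit{nil},\mathit{inc},\mathit{reset}\}^C\times Q\]
contains a transition for each state and letter. The acceptance condition $\varphi$ is a Boolean combination of atoms $\mathsf B(c)$ and $\mathsf S(c)$ with $c\in C$. We call $c$ an {\em S-counter} if $\mathsf S(c)$ occurs in $\varphi$.

A word $x\in\Sigma^\omega$ defines a game, in which both players know all of $x$. The play starts in $q_0$ with all counters at $0$. In step $i$ the owner of the current state picks a transition over $x(i)$, and each counter is left alone, incremented or reset accordingly. A reset {\em outputs} the value of the counter and sets it to $0$. The atoms have the following meaning:
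\begin{itemize}
\item $\mathsf B(c)$: the sequence of outputs of $c$ is infinite and bounded,
\item $\mathsf S(c)$: the sequence of outputs of $c$ is infinite and tends to infinity.
\end{itemize}
Eve wins the plays satisfying $\varphi$, and $L(A)$ is the set of words for which she has a winning strategy.

All games in this paper are Borel, and so determined \cite{martin}. Hence swapping the players and negating $\varphi$ complements the language. If $c$ is never incremented, $\mathsf B(c)$ is a B\"uchi condition, so Muller conditions and dead ends cost no S-counters. One may also allow a finite sequence of operations on each transition. Such an automaton is simulated by one of ours, with the same counters, on the input with each letter repeated a fixed number of times. Our results therefore cover these variants too.

\section{Game Languages}

Spaces of infinite words and trees carry the product topology. We write $X\leq Y$, and say that $X$ {\em reduces} to $Y$, if $X=f^{-1}(Y)$ for a continuous $f$. The finite Borel classes are denoted by $\Sigma^0_r$, $\Pi^0_r$ and $\Delta^0_r$. Sets of words definable in monadic second order logic (MSO) are in $\Delta^0_3$ \cite{bl}.

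A tree $t\colon\{0,1\}^*\to\{\exists,\forall\}\times\{\iota,\ldots,\kappa\}$ assigns to each node an owner and a {\em rank}. The players walk down from the root, the owner of the current node choosing the direction. Eve wins if the $\limsup$ of the ranks is even. The {\em game language} $W_{(\iota,\kappa)}$ consists of the trees on which she has a winning strategy. Game languages are regular, and every regular tree language reduces to one of them. The language $W_{(0,1)}$ is $\Pi^1_1$-complete, so it is not Borel. In general the game languages are complete for the finite levels of Kolmogorov's hierarchy of $\mathcal R$-sets \cite{gmms}. Swapping the owners and adding $1$ to the ranks maps the complement of $W_{(0,n)}$ onto $W_{(1,n+1)}$.

\begin{theorem}[Arnold, Niwi\'nski \cite{an}]\label{thm:an}
Neither of $W_{(0,n)}$ and $W_{(1,n+1)}$ reduces to the other.
\end{theorem}

For $n\geq1$ let $\K_n$ be the class of subsets of $\Sigma^\omega$ that reduce to both of these languages. We will place languages in $\K_n$ by means of games of the following form. A {\em scheme} consists of a finitely branching tree whose nodes are divided between the players, a set of infinite branches won by Eve, and two disjoint {\em stopping sets} $X_u^\exists,X_u^\forall\subseteq\Sigma^\omega$ for each node $u$. Given $x$, the players walk down the tree. At the first node $u$ with $x\in X_u^\exists$ or $x\in X^\forall_u$ the play stops, and is won by Eve or Adam, respectively. Otherwise, a player who cannot move loses.

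\begin{lemma}\label{lem:closure}
The class $\K_n$ is a $\sigma$-algebra containing the Borel sets. Suppose that a scheme has all stopping sets in $\K_n$, and that its winning branches are given by a parity condition with ranks $0,\ldots,n$, and also by one with ranks $1,\ldots,n+1$. Then the set of words on which Eve wins is in $\K_n$.
\end{lemma}

\begin{proof}
The class contains the clopen sets, and it is closed under complement by duality. For a countable union, hang the trees produced by the given reductions along a branch labelled $(\exists,1)$.

For a scheme, take either range of ranks. In front of each node $u$, let Eve have the option to enter the tree produced by the reduction of $X^\exists_u$. If she declines, let Adam have the option to enter the tree for the complement of $X^\forall_u$. Replace dead ends by fixed trees won by the right player, and finite branching by binary branching. Give all auxiliary nodes the least rank. The resulting tree depends continuously on $x$ and has the same winner as the scheme.
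\end{proof}

\section{The Lower Bound}

An automaton on words cannot remember a position in a game tree. Instead we let the players replay longer and longer initial parts of the game. Nothing forces them to play in the same way each time. However, the winner of the game can make sure that every limit of these partial plays is winning, and this is something counters can detect. Extracting a branch from a sequence of finite approximations by compactness is also the idea behind the analytic example for MSO+U in \cite{hst}.

Let $w_1,w_2,\ldots$ be nonempty words over a finite alphabet, with $|w_i|\to\infty$. An infinite word is a {\em limit} of this sequence if each of its prefixes is a prefix of infinitely many $w_i$. By K\"onig's lemma, limits exist. A {\em cut} of $w_i$ is a nonempty prefix $p_i$ of $w_i$. The cuts are {\em greedy} if $p_i$ is the shortest nonempty prefix of $w_i$ different from $p_1,\ldots,p_{i-1}$, and $p_i=w_i$ when there is no such prefix. This is the parsing rule of Ziv and Lempel \cite{zl}. For a set of letters $F$, let $|p|_F$ be the number of letters from $F$ in $p$.

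\begin{lemma}[Cut Lemma]\label{lem:cut}\leavevmode
\begin{enumerate}
\item If $|p_i|\to\infty$ and every limit has infinitely many letters from $F$, then $|p_i|_F\to\infty$.
\item Greedy cuts satisfy $|p_i|\to\infty$. If some limit has finitely many letters from $F$, they also satisfy $\liminf|p_i|_F<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that infinitely many cuts have at most $k$ letters from $F$. Their lengths are unbounded, so K\"onig's lemma gives a limit with at most $k$ such letters.

(2) A word $u$ can be repeated as a cut only when $u=w_i$, which happens finitely often. Hence $|p_i|\to\infty$. Let $y$ be a limit. By induction on the length, every nonempty prefix $u$ of $y$ is a cut. Indeed, once all shorter ones have been used, the next word beginning with $u$ is cut at $u$, unless $u$ has been used already. So infinitely many cuts are prefixes of $y$, and the claim follows.
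\end{proof}

\begin{proposition}\label{prop:lower}
For each $\kappa\geq1$ there is an automaton $A$ with $\kappa+1$ counters such that $W_{(0,\kappa)}\leq L(A)$.
\end{proposition}

\begin{proof}
We encode a tree $t$ as a sequence of finite blocks. Block $i$ lists all strategies of Eve for the first $i$ moves in $t$. A strategy is written as the list of all plays of $i$ moves consistent with it. A play is written as $w\$w\$$, where $w$ is its sequence of ranks. Blocks, strategies and plays start with markers, and the last item of each list has a special marker. The encoding is continuous.

On each block the automaton works as follows. Eve selects a strategy, and Adam selects one of its plays, $w_i\$w_i\$$. The special markers force both selections to be made. Then Eve chooses a cut of the first copy of $w_i$, and Adam a cut of the second, each deciding letter by letter when to stop. The counters $c_0,\ldots,c_\kappa$ are used like this:
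\begin{itemize}
\item in Eve's cut, $c_0$ counts all letters, and for odd $j$ the counter $c_j$ counts the ranks $\geq j$;
\item in Adam's cut, $c_1$ counts all letters, and for even $j\geq2$ the counter $c_j$ counts the ranks $\geq j$.
\end{itemize}
At the end of each copy, the counters used for it are reset. Thus $c_1$ has two outputs per block. Let $J$ be the least $j$ for which $\mathsf S(c_j)$ fails, and $J=\kappa+1$ if there is none. The acceptance condition says that $J$ is odd.

Let $P$ be the player who wins on $t$, with a strategy $\sigma$. We show that $P$ wins on the encoding of $t$. If $P$ is Eve, she always selects the restriction of $\sigma$. If $P$ is Adam, he selects the play in which $\sigma$ meets the strategy selected by Eve. In both cases $P$ cuts greedily.

By K\"onig's lemma, each limit of $w_1,w_2,\ldots$ is the sequence of ranks of an infinite play consistent with $\sigma$. Let $h$ be the least $\limsup$ of such a limit. Then $h$ is even iff $P$ is Eve.

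The lengths of $P$'s cuts tend to infinity. Suppose that those of the opponent do not. Then $J=1$ if $P$ is Eve, and $J=0$ if $P$ is Adam, so $P$ wins. Suppose now that they do. For $j\leq h$ every limit has infinitely many ranks $\geq j$, so $\mathsf S(c_j)$ holds by Lemma~\ref{lem:cut}(1). If $h<\kappa$, the counter $c_{h+1}$ counts the ranks $\geq h+1$ in the cuts of $P$, so $\mathsf S(c_{h+1})$ fails by Lemma~\ref{lem:cut}(2). Hence $J=h+1$, and again $P$ wins.
\end{proof}

\section{Shrinking the Arena}

In this section we replace the acceptance game by a game whose moves are sets of positions. Nested traps come from the analysis of Muller games by Zielonka \cite{zielonka}, and a game in which the players alternately choose traps of a finite arena was studied by Grinshpun, Phalitnonkiat, Rubin and Tarfulea \cite{traps}. In our case the nesting is infinite. We control it by counting arguments based on bounded width, of the kind used in \cite{kv,fhks}.

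Fix an automaton $A$ and a word $x$. Throughout, $P$ is either of the players and $O$ is the opponent. Let $V$ be the set of all {\em vertices} $(i,q,\nu,o)$. Here $i\in\omega$ is the {\em level}, $q$ is a state, $\nu\colon C\to\omega$ gives the counter values, and $o\colon C\to\omega\cup\{\bot\}$ gives the outputs of the last transition, with $\bot$ for no output. A vertex belongs to the owner of $q$. Each transition from $q$ over $x(i)$ leads to a successor on level $i+1$. The acceptance game is played on $V$ from an initial vertex $v_0$.

The {\em events of threshold $k$} are the sets
\[\Low(c,k)=\{v:\bot\neq o(c)<k\}\,,\qquad \High(c,k)=\{v:\bot\neq o(c)\geq k\}\,.\]
Given a family $I$ of events, declare $\mathsf B(c)$ true if $I$ contains $\High(c,0)$ but not all $\High(c,k)$. Declare $\mathsf S(c)$ true if $I$ contains $\High(c,0)$ and no $\Low(c,k)$. Then $\varphi$ determines the {\em winner of $I$}. The winner of a play is the winner of the family of events that it visits infinitely often.

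Two vertices are {\em $m$-equivalent} if they become equal when each number $k$ in $\nu$ and $o$ is replaced by $\min(k,m)$. The same transitions are available in $m$-equivalent vertices, and they lead to $m$-equivalent vertices. Each level has the same finite number $N_m$ of classes. We write $[X]_m$ for the union of the classes meeting $X$, and call $X$ {\em $m$-saturated} if $X=[X]_m$. Events of threshold at most $m$ are $m$-saturated.

A {\em subarena} is a nonempty set $H\subseteq V$ in which every vertex has a successor. It meets all sufficiently high levels. We say that {\em $P$ wins $H$} if $P$ has a winning strategy from every vertex of $H$ when both players must stay in $H$. Let $\Pre^H_P(X)$ and $\Attr^H_P(X)$ be the sets of vertices of $H$ from which, in this game, $P$ can force a visit to $X$ in exactly one move, and in zero or more moves, respectively. A set $T\subseteq H$ is {\em $P$-closed in $H$} if $T\subseteq\Pre^H_P(T)$. We will use the following elementary facts.
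\begin{itemize}
\item[(F1)] $H\setminus\Attr^H_O(X)$ is the largest $P$-closed subset of $H$ disjoint from $X$.
\item[(F2)] Being $P$-closed is transitive. If $T$ is $P$-closed in $H$, then $\Attr^H_P(T)$ is a fixed point of $\Pre_P^H$. The complement in $H$ of a fixed point of $\Pre^H_P$ is a fixed point of $\Pre^H_O$.
\item[(F3)] If $T$ is $P$-closed and $U$ is $O$-closed in $H$, then $T\cap U$ is $P$-closed in $U$ and $O$-closed in $T$.
\item[(F4)] If $P$ wins $H$, then $P$ wins every $O$-closed subarena of $H$.
\item[(F5)] Let $H$ be $m$-saturated. Then $\Attr^H_P$ preserves $m$-saturation, and $[\,\cdot\,]_m$ preserves being $P$-closed in $H$. The winning region of $P$ in $H$ is an $m$-saturated fixed point of $\Pre^H_P$.
\end{itemize}
For the last claim, note that the initial value of a counter affects only its first output.

An $m$-saturated set can be read as an infinite word whose $i$th letter is the set of its classes on level $i$. A {\em description of precision $m$} consists of $N_m$ MSO formulas with a free position variable, one for each class. Evaluated in $x$, they say on which levels each class is present, and so denote an $m$-saturated set. A set is {\em definable} if it has a description. There are countably many descriptions. Events are definable, and Boolean operations, $\Pre$, $\Attr$ and $[\,\cdot\,]_m$ can be carried out on descriptions, since they are expressible in MSO. For fixed descriptions, conditions such as emptiness, inclusion or being $P$-closed are MSO properties of $x$.

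Let $H$ be an $m$-saturated subarena. An {\em $m$-standard move of $P$ in $H$} is a nonempty $m$-saturated set $X$ such that
\[X=\Pre^U_P(X)\,,\qquad\text{where } U=H\setminus\Attr^H_O(E)\]
and $E$ is a union, possibly empty, of events of threshold at most $m$. Such a set is $P$-closed in $H$. The set $H$ itself is a standard move.

\begin{lemma}\label{lem:finite}
For each description $D$ of precision $m$ there is a finite list of descriptions of precision $m$ with the following property. For every $x$ on which $D$ denotes a subarena $H$, all $m$-standard moves in $H$ are denoted by members of the list.
\end{lemma}

\begin{proof}
There are finitely many choices of $P$ and $E$, so fix them. In a solution of $X=\Pre^U_P(X)$, level $i+1$ determines level $i$. Hence two different solutions differ on all sufficiently high levels, and there are at most $2^{N_m}$ solutions that are $m$-saturated. Being such a solution is expressible in MSO, and so is the lexicographic order on $m$-saturated sets. For each $r\leq 2^{N_m}$, put on the list a description of the $r$th solution in this order.
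\end{proof}

In the {\em shrinking game} on a definable subarena $H$, the players take turns. A move replaces the current set, initially $H$, by a definable subarena of it that is closed for the mover. Repeating the current set is allowed. An event {\em survives} if it meets all the sets played, and the play is won by the winner of the family of surviving events. The game has countably many moves and a Borel winning condition.

We will consider strategies of $P$ moving second, so a {\em round} is a move of $O$ and the reply of $P$. For a finite play $p$ made of complete rounds, let $H_p$ be the current set after $p$. The next lemma turns such a strategy into a strategy in the acceptance game. It only needs replies to standard moves.

\begin{lemma}[Shrinking Lemma]\label{lem:shrink}
Let $\tau$ be a strategy of $P$ moving second in the shrinking game on $H$. Suppose that each play $p$ of $j$ rounds consistent with $\tau$ is assigned a number $m_p\geq j$ such that $H$ and $H_p$ are $m_p$-saturated. If $\tau$ wins all plays in which the move of $O$ after each such $p$ is $m_p$-standard, then $P$ wins $H$.
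\end{lemma}

\begin{proof}
List the events as $E_0,E_1,\ldots$, each infinitely often, so that $E_j$ has threshold at most $j$.

{\em Layers.} Take a play $p$ of $j$ rounds, consistent with $\tau$ and with standard moves of $O$, and let $m=m_p$. Let $U$ be either $H_p$ or $H_p\setminus\Attr^{H_p}_P(E_j)$. Put $B^0=\emptyset$, and as long as $B^r\neq U$ define
\[U^r=U\setminus B^r,\qquad T^r=\tau(p\,U^r)\,,\qquad B^{r+1}=\Attr^U_P\big(B^r\cup[T^r]_m\big)\,.\]
By induction, $B^r$ is an $m$-saturated fixed point of $\Pre^U_P$. Indeed, if this holds for $r$, then $U^r$ is an $m$-standard move of $O$ in $H_p$ by (F2), so $T^r$ is defined. By (F5) the set $[T^r]_m$ is $P$-closed in $U^r$. So $B^r\cup[T^r]_m$ is $P$-closed in $U$, and (F2) gives the claim for $r+1$.

The sets $[T^r]_m$ are pairwise disjoint $m$-saturated subarenas, so there are at most $N_m$ of them. Hence the process ends with $B^r=U$. The {\em depth} of $v\in U$ is the $r$ for which $v\in B^{r+1}\setminus B^r$. In the game on $H_p$ we have three properties:
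\begin{itemize}
\item from depth $r$, the player $P$ can force the play to reach $[T^r]_m$ or to leave $U^r$;
\item a move of $O$ from $T^r$ stays in $T^r$ or leaves $U^r$;
\item a play that leaves $U^r$ either leaves $U$ or reaches a depth less than $r$.
\end{itemize}

{\em The strategy.} Besides the real vertex, $P$ keeps a {\em virtual} vertex, initially the same. Each transition chosen by either player is applied to both. In addition, the virtual vertex sometimes {\em jumps} to an $m_p$-equivalent one. If $m_*$ is the least of all $m_p$, the two vertices always remain $m_*$-equivalent. As $H$ is $m_*$-saturated, the same transitions keep them in $H$.

The player $P$ runs $\Play$ on the empty play, where the following procedures refer to the virtual vertex.

\medskip\noindent
$\Play(p)$, for $p$ with $j$ rounds:
\begin{enumerate}
\item If the vertex is in $U=H_p\setminus\Attr^{H_p}_P(E_j)$, run $\Descend(p,U)$.
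\item The vertex is now in $\Attr^{H_p}_P(E_j)$. Force a visit to $E_j$.
\item Run $\Descend(p,H_p)$.
\end{enumerate}

\noindent
$\Descend(p,U)$: Let $r$ be the depth of the vertex in $U$. Force the vertex into $[T^r]_{m_p}$, and jump to an $m_p$-equivalent vertex of $T^r$. Let one move be made, choosing a successor in $T^r$ if the move is $P$'s. Then call $\Play(p\,U^rT^r)$. If the vertex leaves $U^r$ at any time, abort all this, including the nested calls. Start again with the smaller depth if the vertex is still in $U$, and return otherwise.

\medskip\noindent
If a move triggers several aborts, the outermost one takes effect. By the properties above, the vertex is in $H_p$ as long as $\Play(p)$ is active. A move is made before each nested call, so this defines a strategy, and a call $\Play(p)$ with $j$ rounds starts after at least $j$ moves.

{\em The virtual play is winning.} The outermost call is never aborted. Suppose that a call $\Play(p)$ is never aborted. Each of its at most two runs of $\Descend$ restarts finitely often, because the depth decreases, and every forcing phase is finite. So it makes a last call $\Play(p\,U^rT^r)$, which is never aborted. This gives plays $p_0,p_1,\ldots$, each extending the previous one by a round. Their union is consistent with $\tau$ and has standard moves of $O$, so $P$ is the winner of its family $I$ of surviving events.

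An event outside $I$ is disjoint from some $H_{p_j}$, so the virtual vertex visits it finitely often. Let $E\in I$, and take any $j$ with $E_j=E$. The final call $\Play(p_j)$ does not stay in step 1 forever, for then $H_{p_{j+1}}$ would be disjoint from $E$. So it completes step 2, and visits $E$ after at least $j$ moves. Thus the virtual vertex visits infinitely often exactly the events in $I$.

{\em The real play is winning.} Fix a counter $c$ and a threshold $k$. Once the final call $\Play(p_k)$ has started, all jumps preserve $k$-equivalence. If $c$ is reset finitely often, then eventually $o(c)=\bot$ in both vertices. Otherwise, from the next reset on, the real and virtual values of $c$ agree after truncation at $k$, and so do all later outputs. In both cases $\Low(c,k)$ is visited infinitely often by both vertices or by neither, and the same goes for $\High(c,k)$. So the real play has the same winner as $I$.
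\end{proof}

\begin{corollary}\label{cor:shrink}
For a definable subarena $H$ the following are equivalent:
\begin{enumerate}
\item $P$ wins $H$;
\item $O$ wins no definable $O$-closed subarena of $H$;
\item $P$ wins the shrinking game on $H$ moving second.
\end{enumerate}
Moreover, $x\in L(A)$ iff Eve wins some definable subarena that contains $v_0$ and is Eve-closed in $V$.
\end{corollary}

\begin{proof}
(1) implies (2) by (F4), and (3) implies (1) by the Shrinking Lemma. If (3) fails, then by determinacy $O$ has a first move $U$ after which he wins the shrinking game on $U$ moving second. By the Shrinking Lemma $O$ wins $U$, so (2) fails.

In the last claim, the implication from right to left is clear. Conversely, if $x\in L(A)$, then Eve's winning region in $V$ is a $0$-standard move by (F5). It is definable by Lemma~\ref{lem:finite}. She wins it, since a winning strategy never leaves it.
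\end{proof}

\section{The Upper Bound}

In the shrinking game, $\mathsf S(c)$ is only a $\Pi^0_2$ condition. To get the exact number of ranks, we still have to make the game finitely branching and to exclude plays in which nothing happens. Both can be done as long as the boundedness of the counters does not change.

The {\em profile} of a subarena $H$ is the function $\beta\colon C\to\{0,1,2\}$ such that $\beta(c)=0$ if $H$ is disjoint from $\High(c,0)$, $\beta(c)=2$ if $H$ meets every $\High(c,k)$, and $\beta(c)=1$ otherwise. Its {\em height} is $\sum_c\beta(c)$. Passing to a smaller subarena either keeps the profile or lowers the height. If $\beta(c)>0$, let $\ell_c(H)$ be the least numerical value of $o(c)$ in $H$. For an $m$-saturated $H$ we have $\ell_c(H)\leq m$, and $\beta(c)=2$ iff $H$ meets $\High(c,m)$. So for a fixed description, the profile and the numbers $\ell_c$ are given by MSO properties of $x$.

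Fix a profile $\beta$, and let $Y$ be the set of S-counters with $\beta(c)>0$. Consider a play of the shrinking game in which all sets have profile $\beta$. Then $\mathsf B(c)$ holds iff $\beta(c)=1$, and $\mathsf S(c)$ fails if $\beta(c)=0$. For $c\in Y$ the number $\ell_c$ never decreases, and $\mathsf S(c)$ holds iff it is unbounded. So the winner depends only on the set $Z\subseteq Y$ of counters for which $\ell_c$ is unbounded. The {\em active player} for $\beta$ is the one who loses when $Z=\emptyset$. Call $Z$ {\em good} if it is won by the active player. Good sets are nonempty.

From now on $P$ is the active player. For a definable $m_0$-saturated subarena $H$ of profile $\beta$, the {\em fast game} $F(H,m_0)$ starts with $H_0=H$. In round $j$, with $m=m_0+j$, the rules are these.
\begin{enumerate}
\item $O$ picks an $m$-standard move $U$ in $H_j$. If its profile is not $\beta$, the game stops, and $P$ is the winner iff $P$ wins $U$.
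\item If $P$ wins some definable $P$-closed subarena of $U$ whose profile is not $\beta$, the game stops, and $P$ is the winner.
\item Otherwise $P$ picks an $(m+1)$-standard move $H_{j+1}$ in $U$. It must have profile $\beta$, and for some good set $Z$ it must satisfy $\ell_c(H_{j+1})=m+1$ for all $c\in Z$. If there is no such move, $P$ loses.
\end{enumerate}
An infinite play is a play of the shrinking game, and it has the same winner.

\begin{lemma}\label{lem:fast}
The active player wins $H$ iff he wins $F(H,m_0)$.
\end{lemma}

\begin{proof}
Suppose that $P$ wins $F(H,m_0)$. He can follow his strategy in the shrinking game against standard moves, with $m_p=m_0+j$ after $j$ rounds. If the fast game stops by rule 1, he repeats $U$. If it stops by rule 2, he moves to a subarena provided by that rule. In both cases he wins the set he has just played. He continues with a strategy given by Corollary~\ref{cor:shrink}, and we take the remaining $m_p$ large enough. By the Shrinking Lemma, $P$ wins $H$.

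Conversely, suppose that $P$ wins $H$. Let $\tau$ be a winning strategy for him moving second in the shrinking game. He plays the fast game while building an auxiliary play consistent with $\tau$. By Corollary~\ref{cor:shrink}, he wins every set that $\tau$ produces. Let $T_j$ be the current set of the auxiliary play before round $j$, with $T_0=H$. The invariant, for $m=m_0+j$, is
\[T_j\text{ is $P$-closed in }H_j\qquad\text{and}\qquad H_j=\Attr^{H_j}_P([T_j]_m)\,.\]
By (F5) it implies that $P$ wins $H_j$.

Let $O$ pick $U$. By (F4), $P$ wins $U$, so if the game stops in this round, $P$ is the winner. Assume that it does not stop by rule 1 or 2. Since $O$ can keep a play in $U$, the invariant shows that $U$ meets $[T_j]_m$. Being $m$-saturated, $U$ meets $T_j$. By (F3), $T_j\cap U$ is a legal move of $O$ in the auxiliary play.

Let $O$ make this move, and imagine that afterwards he always repeats the current set. All the replies of $\tau$ are $P$-closed in $U$, by (F3) and (F2). They all have profile $\beta$, because rule 2 does not apply. As $\tau$ wins the imagined play, there is a good set $Z$ such that $\ell_c$ is unbounded along it for all $c\in Z$. Extend the auxiliary play up to a reply $T_{j+1}$ with $\ell_c(T_{j+1})\geq m+1$ for all $c\in Z$.

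Let $E$ be the union of the events of threshold at most $m+1$ that are disjoint from $T_{j+1}$. In the fast game $P$ plays
\[H_{j+1}=\Attr^{U'}_P([T_{j+1}]_{m+1})\,,\qquad\text{where }U'=U\setminus\Attr^U_O(E)\,.\]
By (F1) we have $T_{j+1}\subseteq U'$. By (F5) and (F2), $H_{j+1}$ is an $(m+1)$-standard move. It lies between $T_{j+1}$ and $U$, so it has profile $\beta$. It is disjoint from $E$, so $\ell_c(H_{j+1})=m+1$ for $c\in Z$. Thus the move is legal, and the invariant is preserved.

Finally, suppose that the game never stops. We have $T_{j+1}\subseteq H_{j+1}$, and these two sets meet the same events of threshold at most $m_0+j+1$. Hence the same events survive in both plays, and $P$ wins.
\end{proof}

\begin{proposition}\label{prop:upper}
If $A$ has at most $n$ S-counters, where $n\geq1$, then $L(A)\in\K_n$.
\end{proposition}

\begin{proof}
For a description $D$, a profile $\beta$ and a player $R$, let $X(D,\beta,R)$ be the set of words on which $D$ denotes a subarena of profile $\beta$ that $R$ wins. By the last claim of Corollary~\ref{cor:shrink}, $L(A)$ is a countable union of intersections of such sets with MSO-definable sets. So it is enough to prove that they belong to $\K_n$. We use induction on the height of $\beta$.

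Start with the active player $P$. We present the fast game as a scheme, taking for $m_0$ the precision of $D$. The moves are descriptions from the lists of Lemma~\ref{lem:finite}, which do not depend on $x$. Together with $H_{j+1}$, the player $P$ announces a nonempty subset of $Y$, which must be
\[Z_j=\{c\in Y:\ell_c(H_{j+1})>\ell_c(H_j)\}\,.\]
For a legal move this set is indeed nonempty, by rule 3 and because $\ell_c(H_j)\leq m_0+j$. An illegal move or a false announcement stops the game, and the offender loses. At the root, $P$ loses if $D$ does not denote a subarena of profile $\beta$. These conditions are MSO-definable. The conditions in rules 1 and 2 concern lower heights, so they are in $\K_n$ by the induction hypothesis and Lemma~\ref{lem:closure}.

An infinite play is won by $P$ iff the union of the sets announced infinitely often is good. This condition is recognized by a deterministic Muller automaton that remembers the last announcement. Consider a chain of nested loops of this automaton, alternately accepting and rejecting. The corresponding unions are nonempty, strictly increasing subsets of $Y$, so the chain has at most $n$ loops. By Wagner's theorem \cite{wagner}, a deterministic Muller automaton with no such chain of $n+1$ loops is equivalent to a deterministic parity automaton with ranks $0,\ldots,n$, and to one with ranks $1,\ldots,n+1$. The same holds for its complement. Running the automata for Eve's condition along the branches gives the two parity conditions required in Lemma~\ref{lem:closure}. That lemma and Lemma~\ref{lem:fast} yield $X(D,\beta,P)\in\K_n$.

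Now take the other player $O$. By Corollary~\ref{cor:shrink}, $O$ wins $H$ iff $P$ wins no definable $P$-closed subarena of $H$. Each such subarena has profile $\beta$ or a lower height. So $X(D,\beta,O)$ is a countable intersection of sets already known to be in $\K_n$.
\end{proof}

For $n=1$ the proposition says that $L(A)$ is analytic and co-analytic, hence Borel. The same induction gives a better bound, under a more general hypothesis. Call $\varphi$ {\em S-positive} if no atom $\mathsf S(c)$ occurs in it under a negation. The atoms $\mathsf B(c)$ may still be negated.

\begin{proposition}\label{prop:borel}
If $A$ has at most one S-counter, or if $\varphi$ is S-positive, then $L(A)\in\Sigma^0_{6|C|+6}$.
\end{proposition}

\begin{proof}
For every profile, the good sets are closed upwards in $Y$. This is trivial if $|Y|\leq1$. If $\varphi$ is S-positive, the sets won by Eve are closed upwards, so either she is active or there are no good sets.

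It follows that the active player $P$ wins every infinite play of the fast game. Indeed, some good set is used in rule 3 infinitely often, and $\ell_c$ is unbounded for all its members. Since the game is finitely branching, $P$ wins it iff for each $N$ he can avoid losing in the first $N$ rounds.

We claim that $X(D,\beta,R)\in\Delta^0_{3h+6}$, where $h$ is the height of $\beta$. Put $r=3h+3$. The MSO-definable sets are in $\Delta^0_r$, and by induction so are the sets for lower heights. The condition in rule 2 is then in $\Sigma^0_r$. Avoiding a loss for $N$ rounds is a finite positive Boolean combination of $\Delta^0_r$ conditions and of instances of that condition, so it is in $\Sigma^0_r$ too. Hence $X(D,\beta,P)\in\Pi^0_{r+1}$. The last paragraph of the previous proof now gives $X(D,\beta,O)\in\Pi^0_{r+2}$. Both sets are in $\Delta^0_{r+3}$, as claimed.

Heights are at most $2|C|$, so $L(A)$ is a countable union of $\Delta^0_{6|C|+6}$ sets.
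\end{proof}

The lower and upper bounds now meet.

\begin{theorem}\label{thm:main}
The following hold for alternating $\omega$BS-automata on infinite words.
\begin{enumerate}
\item Every recognized language reduces to a regular tree language, and every regular tree language reduces to a recognized language.
\item For $\kappa\geq1$, the language $W_{(0,\kappa)}$ reduces to a language recognized with at most $n$ S-counters iff $n\geq\kappa+1$. The same holds for $W_{(1,\kappa+1)}$. In particular, for each $n\geq1$, automata with $n+1$ S-counters recognize more languages than automata with $n$.
\item Automata with at most one S-counter, and automata with an S-positive condition, recognize only Borel languages of finite rank. Two counters suffice for a non-Borel language. In particular, negation cannot be eliminated from the acceptance conditions.
\end{enumerate}
\end{theorem}

\begin{proof}
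Item (1) follows from Propositions~\ref{prop:lower} and~\ref{prop:upper}, as game languages are regular and every regular tree language reduces to some $W_{(0,\kappa)}$.

In item (2), $\kappa+1$ counters suffice by Proposition~\ref{prop:lower}. If $W_{(0,\kappa)}\leq L(A)$ for an automaton with at most $\kappa$ S-counters, then Proposition~\ref{prop:upper} gives $W_{(0,\kappa)}\leq W_{(1,\kappa+1)}$, contrary to Theorem~\ref{thm:an}. The claim for $W_{(1,\kappa+1)}$ follows by complementation.

Item (3) follows from Proposition~\ref{prop:borel}, and from Proposition~\ref{prop:lower} with $\kappa=1$.
\end{proof}

\end{document}
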